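\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Helson Hypersurfaces in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n \geq 2$ there is a hypersurface in $\RR^n$ on which
every continuous function is the restriction of an absolutely convergent Fourier
integral. Such Helson hypersurfaces were known for $n = 2$, by work of Kahane,
and for $n = 3$, by work of M\"uller, who left the general case open in 1984. Our
hypersurfaces are Lipschitz graphs, a regularity which cannot be raised to $C^1$,
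and we show that the least Helson constant of such a graph lies between $n$ and
$O(n \log n)$. The proof covers a hypersurface by small slabs in finitely many
directions, and interpolates on all slabs with a given direction at once. The
same method shows that a compact subset of $\RR^n$ is carried to a Helson set by
some homeomorphism of $\RR^n$ if and only if it has empty interior.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Fourier algebra} $A(\RR^n)$ consists of the functions
$g(z) = \int e^{i \zeta \cdot z} G(\zeta)\, d\zeta$ with $G \in L^1(\RR^n)$,
normed by $\|g\|_A = \|G\|_{L^1}$. A compact set $E \subset \RR^n$ is a
\emph{Helson set} if every continuous function on $E$ extends to an element of
$A(\RR^n)$. By duality, this holds exactly when the \emph{Helson constant}
\[
  \alpha(E) = \sup_{\mu} \frac{\|\mu\|}{\|\widehat{\mu}\|_\infty},
  \qquad \widehat{\mu}(\zeta) = \int e^{-i \zeta \cdot z}\, d\mu(z),
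\]
is finite, the supremum being over non-zero complex Borel measures on $E$. We ask
which manifolds can be Helson sets.

Helson sets are thin. They contain no line segment, since not every continuous
function on an interval has an absolutely convergent Fourier expansion, and they
carry no non-zero measure whose Fourier transform vanishes at infinity
\cite{Helson}. They can nonetheless have full Hausdorff dimension
\cite{Wik,Ianina}. But the usual examples are Cantor sets, whose pieces can be
moved independently of one another into general position. A manifold offers no
such freedom, and offers less the smaller its codimension is.

In 1968, in connection with Lusin's problem on changes of variable, Jean-Pierre
Kahane \cite{Kahane} proved that there are Helson curves in the plane. Carruth
McGehee and Gordon Woodward \cite{MW} took up the question of when an
$m$-dimensional manifold in $\RR^n$ can be a Helson set. They constructed a
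Helson curve in $\RR^2$ and a Helson surface in $\RR^6$, and outlined a
construction of Helson $m$-manifolds in $\RR^{m(m+1)}$. Refinements of
Kolmogorov's superposition theorem \cite{Hedberg,KahaneSup} are closely related,
but use at least $2m+1$ inner functions. Detlef M\"uller \cite{Muller} then
constructed a continuous Helson surface in $\RR^3$, and suggested that a
modification of his method should give Helson hypersurfaces in every $\RR^n$. To
our knowledge, no proof has appeared for any $n \geq 4$.

Our main result produces Helson hypersurfaces in all dimensions. Throughout,
$n \geq 2$, $m = n-1$, $Q$ is a closed cube in $\RR^m$, and
$\Gamma_u \subset \RR^n$ is the graph of a function $u: Q \to \RR$.

\begin{theorem} \label{thm:main}
For every $L > 0$ there is a function $u: Q \to \RR$, with Lipschitz constant at
most $L$, such that $\Gamma_u$ is a Helson set and
$\alpha(\Gamma_u) \leq C n \log n$, where $C$ is an absolute constant.
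Conversely, if $u$ is Lipschitz and $\Gamma_u$ is a Helson set, then
$\alpha(\Gamma_u) \geq n$, and outside a null set $\nabla u$ takes at most
$\alpha(\Gamma_u)$ values. In particular, no $C^1$ hypersurface is a Helson set.
\end{theorem}

\begin{remark}
It follows that $\RR^n$ contains a $k$-dimensional Helson manifold exactly when
$k < n$. The theorem can also be read as a superposition theorem with a single
inner function: there is one Lipschitz function $u$ such that every continuous
$f$ on $Q$ can be written as
\[
  f(x) = \int_{\RR^m \times \RR} e^{i (\xi \cdot x + \eta u(x))}
  G(\xi,\eta)\, d\xi\, d\eta
  \quad\text{with}\quad \|G\|_{L^1} \lesssim n \log n\, \|f\|_\infty.
\]
\end{remark}

\begin{remark}
There are also closed examples. In Proposition \ref{prop:sphere} we obtain a
Helson set which is a bi-Lipschitz image of $S^{n-1}$.
\end{remark}

We deduce the first part of Theorem \ref{thm:main} from a description of the
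typical Lipschitz graph. Let $P \subset \RR^m$ be a compact convex set with
non-empty interior, and let $h_P(v) = \max_{p \in P} p \cdot v$. The Lipschitz
functions with $\nabla u \in P$ almost everywhere form the closed subset
\[
  X_P = \{ u \in C(Q) : u(x) - u(x') \leq h_P(x - x')
  \text{ for all } x, x' \in Q \}
\]
of $C(Q)$. A property holds for \emph{quasi-every} point of a complete metric
space if it holds outside a set of the first category.

\begin{theorem} \label{thm:polytope}
If $P$ is a polytope with $N$ vertices, then for quasi-every $u \in X_P$,
\[
  N \leq \alpha(\Gamma_u) \leq C N \log N.
\]
If $P$ is not a polytope, then for quasi-every $u \in X_P$ the graph $\Gamma_u$
is not a Helson set.
\end{theorem}

As in \cite{Kahane}, we use a category argument, and approximate the hypersurface
by one made of small flat pieces. On a piece normal to a coordinate axis, any
function of that coordinate is constant, so it is natural to interpolate by sums
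of such functions. The obstacle is that the hyperplane containing one piece also
cuts through distant pieces, where the function to be interpolated has unrelated
values. We avoid having to analyze these crossings by replacing each hyperplane
with a slab that is small in every direction. A Riesz product interpolates on all
slabs with a given normal at once, at a cost independent of their number. Slabs
with different normals then meet only where they carry nearly the same value, and
so their contributions reinforce one another.

This argument uses nothing about the hypersurface except that it can be covered
by such slabs, and it also answers the purely topological question of which sets
can be made Helson by a change of variable.

\begin{theorem} \label{thm:homeo}
Let $K \subset \RR^n$ be compact. There is a homeomorphism $h$ of $\RR^n$ such
that $h(K)$ is a Helson set if and only if $K$ has empty interior. In this case
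$h$ may be taken uniformly as close to the identity as we wish, with
$\alpha(h(K)) \leq C n \log n$.
\end{theorem}

Thus every compact manifold that embeds in $\RR^n$ with positive codimension has
a Helson embedding there. For compact sets, Theorem \ref{thm:homeo} may be
compared with the theorem of John Oxtoby and Stanis\l{}aw Ulam \cite{OU} that a
set of the first category can be carried to a null set by a homeomorphism.

\section{Regularity and Constants in the Main Results}

We comment briefly on what can and cannot be improved in these statements.

\vspace{0.5em}

\textbf{Theorem \ref{thm:main}}: Our proof gives
$\alpha(\Gamma_u) \leq 8n(9 + 2\log_2 n)$. We do not know whether the logarithm
is necessary. We claim no novelty for the existence statement when $n = 2$, nor
for the principle that smoothness obstructs the Helson property; see \cite{MW}
for both.

\vspace{0.5em}

\textbf{Theorem \ref{thm:polytope}}: Taking $P$ to be a ball, we see that for
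$n \geq 3$ the typical $L$-Lipschitz function does not have a Helson graph, so
the choice of a polyhedral constraint is essential to the category argument.
Functions with Helson graphs are still dense in every $X_P$, since any
$u \in X_P$ is a limit of functions whose gradients lie in polytopes inside $P$.

\vspace{0.5em}

\textbf{Theorem \ref{thm:homeo}}: The map $h$ cannot in general be a $C^1$
diffeomorphism, as Theorem \ref{thm:main} shows when $K$ is a sphere.

\section{Lower Bounds for the Helson Constant} \label{sec:lower}

In this section we prove the lower bounds in Theorems \ref{thm:main} and
\ref{thm:polytope}. They also explain the shape of the construction that follows.
A measure on a nearly flat piece of a graph can be arranged to have a small
Fourier transform except near the normal line. Pieces with different normals then
contribute at different frequencies, so a Helson graph can have only finitely
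many normals.

Write $\zeta = (\xi,\eta) \in \RR^m \times \RR$. Call $p \in \RR^m$ a
\emph{slope} of a Lipschitz function $u$ if there is an interior point $x_0$ of
$Q$ such that the average of $|\nabla u - p|$ over a cube centered at $x_0$ tends
to zero with the side of the cube. By Lebesgue's differentiation theorem,
$\nabla u(x)$ is a slope for almost every $x$.

\begin{lemma} \label{lem:flat}
Let $p$ be a slope of $u$ at $x_0$, and let $c, \varepsilon > 0$. For every
sufficiently small cube $S$ centered at $x_0$, there is a measure $\nu$ on the
part of $\Gamma_u$ above $S$ such that $\|\nu\| = 1$ and
\[
  |\widehat{\nu}(\zeta)| \leq \varepsilon
  \quad\text{whenever}\quad |\xi + \eta p| \geq c |\zeta|.
\]
\end{lemma}
\begin{proof}
Suppose $S$ has side $\ell$, and is so small that the average of $|\nabla u - p|$
over $S$ is at most $c\varepsilon/2$. Divide $S$ into $M^m$ equal cubes $S_k$,
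choose signs $\sigma_k = \pm 1$, and let $\nu$ be the image of
$\ell^{-m} \sum_k \sigma_k 1_{S_k}\, dx$ under $x \mapsto (x,u(x))$. Then
$\|\nu\| = 1$.

Put $\phi(x) = \xi \cdot x + \eta u(x)$. The divergence theorem, applied to
$e^{-i\phi}$, gives
\[
  (\xi + \eta p) \int_{S_k} e^{-i\phi}
  = i \int_{\partial S_k} e^{-i\phi}\, \mathbf{n}
  - \eta \int_{S_k} (\nabla u - p)\, e^{-i\phi},
\]
where $\mathbf{n}$ is the outer normal. Summing over $k$, we find that
\[
  |\xi + \eta p|\, |\widehat{\nu}(\zeta)| \leq 2mM/\ell + c \varepsilon |\eta|/2.
\]
For large $M$ this proves the required bound when $|\zeta| \geq M^2$, whatever
the signs are.

Now choose the signs independently and uniformly at random. For fixed $\zeta$,
Hoeffding's inequality shows that $|\widehat{\nu}(\zeta)| > \varepsilon/2$ with
probability at most $4 \exp(-\varepsilon^2 M^m/16)$. The function $\widehat{\nu}$
is Lipschitz with constant at most $\sup_{z \in \Gamma_u} |z|$. So
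$|\widehat{\nu}| \leq \varepsilon$ on the ball $|\zeta| \leq M^2$ provided that
$|\widehat{\nu}| \leq \varepsilon/2$ on a net of $O_{u,\varepsilon}(M^{2n})$
points. For large $M$, this happens with positive probability.
\end{proof}

\begin{prop} \label{prop:slopes}
If a Lipschitz function $u$ has $N$ distinct slopes, then
$\alpha(\Gamma_u) \geq N$. Moreover $\alpha(\Gamma_u) \geq n$ for every Lipschitz
$u$, and $\alpha(\Gamma_u) = \infty$ if $u$ is $C^1$.
\end{prop}
\begin{proof}
Let $p_1,\dots,p_N$ be the slopes. The lines $\{\xi + \eta p_j = 0\}$ meet only
at the origin, so there is $c > 0$ such that each $\zeta$ satisfies
$|\xi + \eta p_j| < c|\zeta|$ for at most one $j$. Take measures $\nu_j$ from
Lemma \ref{lem:flat} with disjoint supports. Their sum has norm $N$, and its
Fourier transform is bounded by $1 + N\varepsilon$. Letting $\varepsilon \to 0$
proves the first claim.

If $u$ has at most $m$ slopes, then they lie in an affine hyperplane of $\RR^m$.
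So $v \cdot \nabla u$ is almost everywhere constant for some $v \neq 0$, and $u$
is affine on segments parallel to $v$. Then $\Gamma_u$ contains a segment and
$\alpha(\Gamma_u) = \infty$. Otherwise $u$ has at least $n$ slopes. Finally, if
$u$ is $C^1$, then every value of $\nabla u$ in the interior of $Q$ is a slope,
so by connectedness $u$ has either one slope or infinitely many.
\end{proof}

A $C^1$ hypersurface is locally a rotated graph, and closed subsets and isometric
images of Helson sets are Helson sets. So Proposition \ref{prop:slopes} proves
the converse statements in Theorem \ref{thm:main}.

Recall that $p \in P$ is \emph{exposed} if it is the only maximizer on $P$ of
some linear function. The exposed points of a polytope are its vertices. By
Straszewicz's theorem, $P$ is the closed convex hull of its exposed points, so if
$P$ is not a polytope it has infinitely many of them. The next proposition
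therefore gives both the lower bound and the negative statement in Theorem
\ref{thm:polytope}.

\begin{prop} \label{prop:genericlower}
If $P$ has at least $N$ exposed points, then $\alpha(\Gamma_u) \geq N$ for
quasi-every $u \in X_P$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:slopes}, it suffices to show that if $p$ is exposed and
$r > 0$, then every $u$ in some dense open subset of $X_P$ has a slope within $r$
of $p$. Choose $v \neq 0$ exposing $p$, and $\gamma > 0$ so that every $q \in P$
with $q \cdot v > h_P(v) - \gamma$ satisfies $|q - p| < r$. Let $V$ be the set of
$u \in X_P$ such that
\[
  u(x + sv) - u(x) > s (h_P(v) - \gamma)
\]
for some $s > 0$ and some segment $[x, x+sv]$ in the interior of $Q$. This set is
open. If $u \in V$, then $v \cdot \nabla u > h_P(v) - \gamma$ on a set of
positive measure, so $u$ has a slope within $r$ of $p$.

To see that $V$ is dense, take $u \in X_P$, an interior point $x_0$ and $t > 0$,
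and put
\[
  w(x) = \min \{ u(x),\ u(x_0) - t + h_P(x - x_0) \}.
\]
Since $h_P$ is subadditive and $X_P$ is closed under minima, $w \in X_P$. We also
have $u - t \leq w \leq u$. Near $x_0$ the second term is the smaller, so
$w(x_0 + sv) - w(x_0) = s h_P(v)$ for small $s > 0$, and $w \in V$.
\end{proof}

\section{Interpolation on Parallel Slabs} \label{sec:slabs}

We turn to upper bounds. The following lemma interpolates on translates of a
single positive definite bump function. Its proof places no restriction on the
shape of the bump, and we will take it to be supported on a very thin slab.

\begin{lemma} \label{lem:drury}
Let $\psi(z) = \int e^{i \zeta \cdot z} k(\zeta)\, d\zeta$, where $k \geq 0$ and
$\int k = 1$. Let $\mathcal{C} \subset \RR^n$ be finite, and suppose that the
translates of the support of $\psi$ by the vectors
\[
  c_\sigma = \sum\nolimits_{c \in \mathcal{C}} \sigma_c\, c,
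  \qquad \sigma \in \{-1,0,1\}^{\mathcal{C}},
\]
are pairwise disjoint. Then for all complex numbers $a_c$ with $|a_c| \leq 1$,
and every integer $D \geq 1$, there is $g \in A(\RR^n)$ with $\|g\|_A \leq 2D$
and
\[
  \Big| g(z) - \sum\nolimits_{c \in \mathcal{C}} a_c\, \psi(z - c) \Big|
  \leq D 2^{-D} \quad\text{for all } z \in \RR^n.
\]
\end{lemma}

\begin{remark}
Lemma \ref{lem:drury} is a form of the lemma of Stephen Drury \cite{Drury} which
underlies the union theorems for Sidon sets and Helson sets
\cite{Drury,Varopoulos,Herz}. The average over $\omega$ below is Drury's device.
The use of a signed measure in the parameter $s$, which makes the norm
logarithmic in the error, is due to Jean-Fran\c{c}ois M\'ela \cite{Mela}. We give
the proof in the form that we need.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:drury}]
For $s \in [-1,1]$ and $|\omega| = 1$, consider the non-negative Riesz product
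\[
  R_{s,\omega}(\zeta) = \prod\nolimits_{c \in \mathcal{C}}
  \big( 1 + s \re (\omega a_c e^{-i \zeta \cdot c}) \big).
\]
Let $|\sigma| = \sum |\sigma_c|$, and let $a^\sigma$ be the product of the $a_c$
with $\sigma_c = 1$ and the $\overline{a_c}$ with $\sigma_c = -1$. Expanding the
product gives
\begin{equation} \label{eq:riesz}
  \Phi_{s,\omega}(z) := \int e^{i \zeta \cdot z} k(\zeta) R_{s,\omega}(\zeta)\, d\zeta
  = \sum\nolimits_\sigma (s/2)^{|\sigma|} \omega^{\sum \sigma_c} a^\sigma
  \psi(z - c_\sigma).
\end{equation}
Since $k R_{s,\omega} \geq 0$, we have
$\|\Phi_{s,\omega}\|_A = \Phi_{s,\omega}(0)$. The origin lies in the support of
$\psi$, so only $\sigma = 0$ contributes to \eqref{eq:riesz} at $z = 0$. Thus
$\|\Phi_{s,\omega}\|_A = 1$. Averaging $\overline{\omega}\, \Phi_{s,\omega}$ over
the unit circle, we see that
\[
  \Psi_s(z) = \sum_{\sum \sigma_c = 1} (s/2)^{|\sigma|} a^\sigma \psi(z - c_\sigma)
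  \quad\text{satisfies}\quad \|\Psi_s\|_A \leq 1.
\]

Bernstein's inequality states that $|q'(0)| \leq D \sup_{[-1,1]} |q|$ for every
real polynomial $q$ of degree at most $D$. By the Hahn--Banach theorem, there is
a measure $\lambda$ on $[-1,1]$ with $\|\lambda\| \leq D$ and
$\int q\, d\lambda = q'(0)$ for all such $q$. Put
$g = 2 \int \Psi_s\, d\lambda(s)$, so that $\|g\|_A \leq 2D$. If $|\sigma| = j$
and $\sum \sigma_c = 1$, then the coefficient of $a^\sigma \psi(z - c_\sigma)$ in
$g$ is $2^{1-j} \int s^j\, d\lambda$. This equals $1$ for $j = 1$, vanishes for
$2 \leq j \leq D$, and has modulus at most $D 2^{-D}$ for $j > D$. The terms with
$j = 1$ sum to $\sum a_c \psi(z - c)$. At each $z$ at most one term is non-zero,
and $|\psi| \leq 1$, so the claim follows.
\end{proof}

Fix non-zero linear functionals $L_1,\dots,L_N$ on $\RR^n$. For each $i$, let
$\mathcal{C}_i \subset \RR^n$ be a finite set such that the numbers $L_i(c)$,
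$c \in \mathcal{C}_i$, are distinct and linearly independent over $\QQ$. We call
\[
  \Pi = \bigcup_{i=1}^N \bigcup_{c \in \mathcal{C}_i}
  \{ z : L_i(z) = L_i(c) \text{ and } |z - c| \leq r \}
\]
a \emph{plate configuration of radius $r$}. Plates with different normals may
intersect in any manner.

Let $\Lambda_N = 2N(9 + 2\log_2 N)$, and fix a countable dense subset
$\mathcal{F}$ of the closed unit ball of $C_0(\RR^n)$. For $f \in \mathcal{F}$,
we say a compact set $E$ is \emph{$f$-admissible} if there is $g \in A(\RR^n)$
such that
\begin{equation} \label{eq:admissible}
  \|g\|_A \leq \Lambda_N \quad\text{and}\quad
  \re (\overline{f} g) > |f|^2/2 - 1/4 \quad\text{on } E.
\end{equation}
The second inequality is strict. So if $E$ is $f$-admissible, then so is every
compact subset of some open neighborhood of $E$.

\begin{prop} \label{prop:plates}
For each $f \in \mathcal{F}$ there is $r_f > 0$ such that every plate
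configuration of radius at most $r_f$ is $f$-admissible.
\end{prop}
\begin{proof}
Choose $\rho > 0$ so that $|f(z) - f(z')| \leq 1/(16N)$ when
$|z - z'| \leq \rho$. Let $\kappa = |B|^{-1} 1_B * 1_B$, where $B$ is the ball of
radius $1/2$ about the origin. Then $0 \leq \kappa \leq 1 = \kappa(0)$, and
$\kappa$ is supported in the closed unit ball. By continuity there is $r_f > 0$
such that $\kappa(z/\rho) \geq 1/2$ for $|z| \leq r_f$.

Let $\Pi$ be a plate configuration of radius at most $r_f$, and define
\[
  \psi_i(z) = \big( 1 - |L_i(z)|/\delta \big)_+\, \kappa(z/\rho).
\]
Both factors are Fourier transforms of probability measures, the second of an
absolutely continuous one, so $\psi_i$ has the form required in Lemma
\ref{lem:drury}. By independence, the numbers $L_i(c_\sigma)$ with
$\sigma \in \{-1,0,1\}^{\mathcal{C}_i}$ are distinct. Hence the disjointness
hypothesis of the lemma holds for each pair $(\psi_i, \mathcal{C}_i)$ once
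$\delta$ is small enough.

Let $D = \lceil 8 + 2 \log_2 N \rceil$, so that
$D 2^{-D} \leq 2^{-D/2} \leq 1/(16N)$. Apply the lemma with $a_c = f(c)$ to obtain
functions $g_1,\dots,g_N$, and put $g = \sum g_i$. Then
$\|g\|_A \leq 2ND \leq \Lambda_N$. The function
$w_i(z) = \sum_{c \in \mathcal{C}_i} \psi_i(z - c)$ takes values in $[0,1]$, by
disjointness. If $\psi_i(z - c) \neq 0$, then $|z - c| \leq \rho$, and so
\[
  \re \big( \overline{f(z)} f(c) \big) \geq |f(z)|^2 - 1/(16N).
\]
It follows that $\re (\overline{f} g_i) \geq |f|^2 w_i - 1/(8N)$ everywhere, and
thus that
\begin{equation} \label{eq:sum}
  \re (\overline{f} g) \geq |f|^2 \sum\nolimits_i w_i - 1/8.
\end{equation}
If $z \in \Pi$, then for some $i$ and some $c \in \mathcal{C}_i$ we have
$L_i(z - c) = 0$ and $|z - c| \leq r_f$, so that $w_i(z) \geq 1/2$. The other
terms of the sum in \eqref{eq:sum} are non-negative, and \eqref{eq:admissible}
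follows.
\end{proof}

The function $g$ need not be close to $f$, since the number of slabs through a
point varies. It only points in the right direction, but this is enough.

\begin{prop} \label{prop:criterion}
If $E$ is $f$-admissible for every $f \in \mathcal{F}$, then
$\alpha(E) \leq 4 \Lambda_N$.
\end{prop}
\begin{proof}
Let $\mu$ be a measure on $E$ with $\|\mu\| = 1$, and write
$d\mu = \overline{\theta}\, d|\mu|$ with $|\theta| = 1$. Given
$\varepsilon > 0$, Lusin's theorem provides $f \in \mathcal{F}$ with
$\int |f - \theta|\, d|\mu| < \varepsilon$. Take $g$ as in \eqref{eq:admissible}.
Since $|g| \leq \Lambda_N$ and $|f|^2 \geq 1 - 2|f - \theta|$,
\[
  \Lambda_N \|\widehat{\mu}\|_\infty \geq \re \int g\, d\mu
  \geq \int \re (\overline{f} g)\, d|\mu| - \Lambda_N \varepsilon
  \geq 1/4 - (1 + \Lambda_N) \varepsilon.
\]
Letting $\varepsilon \to 0$ completes the proof.
\end{proof}

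To prove that quasi-every member of a family of compact sets is a Helson set, it
now suffices to perturb any member into a neighborhood of a plate configuration
of small radius, using a fixed set of normals. We do this for two families.

\section{Lipschitz Graphs Can Be Helson Sets} \label{sec:graphs}

Let $P$ be a polytope with non-empty interior and vertices $p_1,\dots,p_N$. We
use the functionals $L_i(x,y) = y - p_i \cdot x$ on $\RR^m \times \RR$. The
perturbation is a minimum of polyhedral cones, as in McShane's extension formula.

\begin{lemma} \label{lem:staircase}
For every $r > 0$, the functions $w \in X_P$ whose graph is contained in a plate
configuration of radius $r$ are dense in $X_P$.
\end{lemma}
\begin{proof}
Suppose $P$ contains the ball of radius $b$ about $p_*$, so that
$p_* \cdot v \leq h_P(v) - b|v|$ for all $v$. Replacing $u \in X_P$ with
$(1-t)u(x) + t p_* \cdot x$ for small $t > 0$, we see that it suffices to
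approximate functions satisfying
\begin{equation} \label{eq:slack}
  u(x) - u(x') \leq h_P(x - x') - \beta |x - x'|
\end{equation}
for some $\beta > 0$. Let $M = \max_i |p_i|$.

Fix $\tau > 0$, and choose $x_1,\dots,x_J \in Q$ so that every point of $Q$ is
within $\tau$ of one of them. Choose $y_j$ with $|y_j - u(x_j)| \leq \tau$ so
that, for each $i$, the $J$ numbers $y_j - p_i \cdot x_j$ are linearly
independent over $\QQ$. This only excludes countably many hyperplanes of choices
of $(y_1,\dots,y_J)$. Define
\[
  w(x) = \min\nolimits_j \big( y_j + h_P(x - x_j) \big).
\]
Then $w \in X_P$. By \eqref{eq:slack}, for every $j$,
\begin{equation} \label{eq:conebelow}
  y_j + h_P(x - x_j) \geq u(x) - \tau + \beta |x - x_j|.
\end{equation}
Using an index with $|x - x_j| \leq \tau$, we also have
\begin{equation} \label{eq:coneabove}
  w(x) \leq u(x) + (2M+1) \tau.
\end{equation}
Thus $\|w - u\|_\infty \leq (2M+1)\tau$.

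Given $x \in Q$, let $j$ attain the minimum defining $w(x)$, and choose $i$ with
$h_P(x - x_j) = p_i \cdot (x - x_j)$. Write $z = (x,w(x))$ and
$c_j = (x_j,y_j)$. Then $L_i(z) = L_i(c_j)$. Comparing \eqref{eq:conebelow} with
\eqref{eq:coneabove} gives $|x - x_j| \leq (2M+2)\tau/\beta$, and so
\[
  |z - c_j| \leq (1 + M)|x - x_j| \leq 2(M+1)^2 \tau/\beta.
\]
For small $\tau$, the graph of $w$ therefore lies in the plate configuration of
radius $r$ with $\mathcal{C}_i = \{c_1,\dots,c_J\}$ for every $i$.
\end{proof}

\begin{prop} \label{prop:genericupper}
For quasi-every $u \in X_P$, we have $\alpha(\Gamma_u) \leq 4 \Lambda_N$.
\end{prop}
\begin{proof}
For $f \in \mathcal{F}$, let $U_f$ be the set of $u \in X_P$ for which $\Gamma_u$
is $f$-admissible. This set is open, and it is dense by Lemma
\ref{lem:staircase} and Proposition \ref{prop:plates}. Proposition
\ref{prop:criterion} applies to the graph of every function in the countable
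intersection $\bigcap_f U_f$.
\end{proof}

Propositions \ref{prop:genericlower} and \ref{prop:genericupper} together prove
Theorem \ref{thm:polytope}. Now take $P$ to be a simplex inside the ball of
radius $L$ about the origin, so that $N = n$. Baire's theorem gives the existence
statement in Theorem \ref{thm:main}, whose proof is now complete.

We end this section with a closed example. It uses the theorem of Nicholas
Varopoulos \cite{Varopoulos} that a finite union of compact Helson sets in
$\RR^n$ is a Helson set.

\begin{prop} \label{prop:sphere}
Let $\Sigma$ be the boundary of $[-1,1]^n$. There is a positive Lipschitz
function $R$ on $\Sigma$ such that $\{ R(\theta) \theta : \theta \in \Sigma \}$
is a Helson set.
\end{prop}
\begin{proof}
Let $\varepsilon = 1/(8\sqrt{n})$ and $Q = [-2,2]^m$. Applying Proposition
\ref{prop:genericupper} with a small simplex containing the origin, we find an
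$\varepsilon$-Lipschitz function $u$ with $|u| \leq \varepsilon$ whose graph over
$Q$ is a Helson set. Extend $u$ to $\RR^m$ with the same bounds. Writing
$z^{(i)}$ for $z$ with its $i$th coordinate deleted, put
\[
  \Omega = \{ z \in \RR^n : |z_i| \leq 1 + u(z^{(i)})
  \text{ for } 1 \leq i \leq n \}.
\]
The boundary of $\Omega$ lies in $2n$ isometric copies of $\Gamma_u$, and so is a
Helson set.

Let $\theta \in \Sigma$. If $|\theta_i| \geq 1/2$, then
$t |\theta_i| - 1 - u(t \theta^{(i)})$ increases in $t$ at rate at least $3/8$.
It therefore has a unique zero $t_i(\theta) \in (0,3)$, which is a Lipschitz
function of $\theta$, and $t_i(\theta) \leq 1 + \varepsilon$ when
$|\theta_i| = 1$. If $|\theta_i| \leq 3/4$, then $t\theta$ satisfies the $i$th
constraint for all $0 \leq t \leq 1 + \varepsilon$. Hence, for $t \geq 0$, we
have $t\theta \in \Omega$ exactly when $t \leq R(\theta)$, where $R(\theta)$ is
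the least of the $t_i(\theta)$. Indices with $|\theta_i| \leq 3/4$ may be omitted
from this minimum, so $R$ is locally a minimum of a fixed set of Lipschitz
functions. Thus $R$ is Lipschitz, and its radial graph is the boundary of
$\Omega$.
\end{proof}

\section{Helson Images of Nowhere Dense Sets} \label{sec:homeo}

Finally, we prove Theorem \ref{thm:homeo}. Here $N = n$, and the $L_i$ are the
coordinate functions. In place of Lemma \ref{lem:staircase} we use the familiar
device from dimension theory of pushing a set radially out of a cell, from a
point which it omits.

\begin{lemma} \label{lem:push}
Let $K \subset \RR^n$ be compact with empty interior, and let $r > 0$. There is a
plate configuration $\Pi$ of radius $r$ with the following property. For every
open set $W \supset \Pi$, there is a homeomorphism $\varphi$ of $\RR^n$ with
$\varphi(K) \subset W$, which moves no point by more than $2^n r$, and fixes
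every point at distance more than $r$ from $K$.
\end{lemma}
\begin{proof}
Let $\ell = r/(2\sqrt{n})$. For each $q \in \ZZ^n$ such that the cube
$\ell(q + [0,1]^n)$ meets $K$, move each face of the cube outward by a positive
amount less than $\ell/4$, and let $B_q$ be the resulting open box. We choose
these amounts so that, for each $i$, the $i$th coordinates of all the faces
normal to the $i$th axis are linearly independent over $\QQ$. The boxes cover $K$
and have diameter at most $r$. Letting $\mathcal{C}_i$ consist of the centers of
the faces normal to the $i$th axis, we obtain a plate configuration $\Pi$ of
radius $r$ which contains the boundary of every box.

Boxes whose indices are congruent modulo $2$ have disjoint closures. List the
boxes as $B_1,\dots,B_J$, one congruence class after another. Given $W$, we
define homeomorphisms $\varphi_j$ and compact sets $K_j = \varphi_j(K_{j-1})$,
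starting from $K_0 = K$. Since $K_{j-1}$ has empty interior, there is a point
$o \in B_j \setminus K_{j-1}$. Let $\|\cdot\|$ be the Minkowski functional of
$B_j - o$. For $0 < \gamma < 1$, let $\varphi_j$ fix $o$ and the complement of
$B_j$, and put
\[
  \varphi_j(o + v) = o + \|v\|^{\gamma - 1} v \quad\text{for } 0 < \|v\| < 1.
\]
This is a homeomorphism which preserves $B_j$. As $\|z - o\|$ is bounded below on
$K_{j-1}$, and $W$ is a neighborhood of $\partial B_j$, we may take $\gamma$ so
small that $\varphi_j(K_{j-1} \cap B_j) \subset W$.

By induction, $K_j \subset W \cup \bigcup_{i > j} B_i$. So
$\varphi = \varphi_J \circ \dots \circ \varphi_1$ maps $K$ into $W$. It fixes
every point outside the boxes. Each point is moved at most once by each of the
$2^n$ congruence classes, and each time by at most $r$.
\end{proof}

Let $B$ be a closed ball, and let $H$ be the group of homeomorphisms of $\RR^n$
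that fix every point outside $B$. It is complete under the metric
\[
  d(h,h') = \|h - h'\|_\infty + \|h^{-1} - (h')^{-1}\|_\infty.
\]

\begin{prop} \label{prop:homeo}
If $K$ is a compact subset of the interior of $B$, and $K$ has empty interior,
then $\alpha(h(K)) \leq 4 \Lambda_n$ for quasi-every $h \in H$.
\end{prop}
\begin{proof}
For $f \in \mathcal{F}$, let $U_f$ be the open set of $h \in H$ for which $h(K)$
is $f$-admissible. By Proposition \ref{prop:criterion}, it suffices to show that
$U_f$ is dense.

Let $h \in H$. Then $h(K)$ has empty interior, and lies in the interior of $B$.
Take $r \leq r_f$ smaller than the distance from $h(K)$ to $\partial B$, and let
$\Pi$ be the plate configuration given by Lemma \ref{lem:push} for $h(K)$. By
Proposition \ref{prop:plates}, $\Pi$ has an open neighborhood $W$ whose compact
subsets are all $f$-admissible. The lemma gives $\varphi \in H$ with
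$\varphi(h(K)) \subset W$, so that $\varphi \circ h \in U_f$. Both $\varphi$ and
$\varphi^{-1}$ are within $2^n r$ of the identity, and $h^{-1}$ is uniformly
continuous, so $d(\varphi \circ h, h) \to 0$ as $r \to 0$.
\end{proof}

By Baire's theorem, the homeomorphisms in Proposition \ref{prop:homeo} are dense
in $H$, and so may be taken close to the identity. Conversely, if $K$ has an
interior point, then so does its image under any homeomorphism of $\RR^n$. That
image contains a segment, and is not a Helson set. This completes the proof of
Theorem \ref{thm:homeo}.

\begin{thebibliography}{99}

\bibitem{Drury} S. W. Drury, \emph{Sur les ensembles de Sidon}, C. R. Acad. Sci.
Paris S\'er. A \textbf{271} (1970), 162--163.

\bibitem{Hedberg} T. Hedberg, \emph{The Kolmogorov superposition theorem},
appendix to H. S. Shapiro, Topics in Approximation Theory, Lecture Notes in Math.
187, Springer, 1971.

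\bibitem{Helson} H. Helson, \emph{Fourier transforms on perfect sets}, Studia
Math. \textbf{14} (1954), 209--213.

\bibitem{Herz} C. Herz, \emph{Drury's lemma and Helson sets}, Studia Math.
\textbf{42} (1972), 205--219.

\bibitem{Ianina} A. Ianina, \emph{Massive Helson sets}, arXiv:2103.04422 (2021).

\bibitem{Kahane} J.-P. Kahane, \emph{Sur les r\'earrangements de fonctions de la
classe $A$}, Studia Math. \textbf{31} (1968), 287--293.

\bibitem{KahaneSup} J.-P. Kahane, \emph{Sur le th\'eor\`eme de superposition de
Kolmogorov}, J. Approx. Theory \textbf{13} (1975), 229--234.

\bibitem{MW} O. C. McGehee and G. S. Woodward, \emph{Continuous manifolds in
$R^n$ that are sets of interpolation for the Fourier algebra}, Ark. Mat.
\textbf{20} (1982), 169--199.

\bibitem{Mela} J.-F. M\'ela, \emph{Mesures $\varepsilon$-idempotentes de norme
born\'ee}, Studia Math. \textbf{72} (1982), 131--149.

\bibitem{Muller} D. M\"uller, \emph{A continuous Helson surface in $\RR^3$}, Ann.
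Inst. Fourier (Grenoble) \textbf{34} (1984), no. 4, 135--150.

\bibitem{OU} J. C. Oxtoby and S. M. Ulam, \emph{On the equivalence of any set of
first category to a set of measure zero}, Fund. Math. \textbf{31} (1938),
201--206.

\bibitem{Varopoulos} N. Th. Varopoulos, \emph{Groups of continuous functions in
harmonic analysis}, Acta Math. \textbf{125} (1970), 109--154.

\bibitem{Wik} I. Wik, \emph{On linear dependence in closed sets}, Ark. Mat.
\textbf{4} (1961), 209--218.

\end{thebibliography}

\end{document}
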